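\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The H\"older Exponent of Core Entropy]{A Short Proof of the H\"older Exponent Formula for Core Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kewarth recently proved that on unicritical primitive majors of degree $d$, core entropy has local H\"older exponent $h(M)/\log d$ at every $M$ with $h(M)>0$. We give a short, self-contained proof. Both bounds on the exponent come from one identity, which pairs a left eigenvector at one parameter with a right eigenvector at another.
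\end{abstract}

\maketitle

\section{Introduction}

Thurston defined the core entropy of a postcritically finite polynomial as the entropy of its action on the Hubbard tree \cite{Th+}. It extends to a continuous function $h$ on the space of degree $d$ primitive majors, see \cite{Ti1}, \cite{DS} for $d=2$ and \cite{GT} in general. The local H\"older exponent $\alpha_{loc}(h,x)$ is the supremum of the $\gamma>0$ for which $|h(y)-h(x)|=O(\operatorname{dist}(x,y)^\gamma)$ as $y\to x$.

It was conjectured that this exponent is $h/\log d$ wherever $h>0$. For quadratics, \cite{Ju} found matching asymptotics at rational angles, \cite{Ti2} treated real parameters, and \cite{HS} obtained the lower bound for a class of non-recurrent angles. Kewarth \cite{Ke} then proved the conjecture for kneading sequences and on the unicritical stratum $\Pi(d)$, and disproved it for multicritical majors. His proof of the positive results goes through spectral determinants, first return matrices, simplicity of the entropy root, finite graph models and internal addresses, and it relies on the continuity of $h$.

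Our purpose is to prove those positive results without any of these tools. A kneading sequence $w$ determines a graph, whose adjacency operator $A_w$ has spectral radius $\lambda(w)=e^{h(w)}$ (section \ref{background}). In section \ref{eigen} we construct a right eigenvector $b_w$ which is a pseudometric and a left eigenvector $\mu_w$ which is a probability measure. For two sequences $u$ and $w$ they satisfy:
\[
\big(\lambda(u)-\lambda(w)\big)\,\mu_u(b_w)=\mu_u(A_ub_w-A_wb_w).
\]
Section \ref{pairing} shows that $\mu_u(b_w)$ stays away from zero. If $u$ and $w$ share their first $n$ letters, the integrand on the right vanishes off a set of mass at most $2\lambda(u)^{-n}$. Section \ref{gaps} exhibits pairs for which the integral really has this order. In section \ref{symbolic} we deduce the following, where $D(u,w)=d^{-N}$ if $u$ and $w$ first differ at index $N$.

\begin{theorem}\label{symbolicthm}
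Let $d\ge2$, let $w\in\{0,\dots,d-1\}^{\N}$ have $h(w)>0$, and put $\alpha=h(w)/\log d$. Then $\alpha_{loc}(h,w)=\alpha$. More precisely:
\[
0<\limsup_{u\to w}\frac{|h(u)-h(w)|}{D(u,w)^\alpha}<\infty.
\]
\end{theorem}

Section \ref{angles} realizes the pairs of section \ref{gaps} by angles, and section \ref{main} proves the main theorem. Here $md$ is Thurston's metric.

\begin{theorem}\label{mainthm}
Let $d\ge2$, let $M\in\Pi(d)$ have $h(M)>0$, and put $\alpha=h(M)/\log d$. Then:
\[
\alpha_{loc}(h\mid_{\Pi(d)},M)=\alpha.
\]
More precisely, as $M'\to M$ in $\Pi(d)$, with $\delta=md(M,M')$, we have:
\[
|h(M')-h(M)|=O\big(\delta^\alpha\log(1/\delta)\big),\qquad
\limsup\frac{|h(M')-h(M)|}{\delta^\alpha}>0.
\]
\end{theorem}

The estimates at the exponent $\alpha$ itself are slightly sharper than the statements in \cite{Ke}. No outside result on core entropy is used, but we borrow and reprove several ideas. The graphs, the bound on the indices along a closed path, and lemma \ref{star} come from \cite{Ti1}. From \cite{Ke} we take the branching count in lemma \ref{radius}, the triangle inequality for right eigenvectors, the argument for $s^p>2$ in lemma \ref{zeros}, and the computation behind \eqref{marginal}, done there for finite graphs. Also from \cite{Ke} are the idea of comparing $P\tau^\infty$ with $P^\infty$ by means of a left eigenvector, the two angles which realize these sequences, and the subdivision at periodic angles in proposition \ref{angularlower}. The construction of $b_w$ imitates the constant slope models of \cite{MT} and \cite{BC}.

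What is new is the use of $\mu_u$ on the infinite graph and the lower bound on $\mu_u(b_w)$, which together replace the determinants. We also take the left eigenvector at $P\tau^\infty$ rather than at $P^\infty$. This lets us replace internal addresses by a simple condition on words.

\medskip
\noindent\textbf{AI Disclosure.} This paper was written by an AI system, Claude (Anthropic).

\section{Background}\label{background}

Throughout, $d\ge2$ is fixed, $\N=\{1,2,\dots\}$, and $\|x\|$ is the distance from a real number $x$ to $\Z$.

\subsection{Kneading Sequences and Their Graphs}

A kneading sequence is either an element of $\Sigma=\{0,\dots,d-1\}^\N$ or a starred sequence $(P\star)^\infty$, where $P$ is a finite word in $0,\dots,d-1$. A pair of indices $(i,j)$ is separated for $w$ if $w_i\ne w_j$ and neither letter is $\star$.

Let $V$ be the set of unordered pairs of distinct positive integers. The graph $\Gamma_w$ has vertex set $V$. A separated vertex $(i,j)$ has edges to $(1,i+1)$ and $(1,j+1)$, and any other vertex $(i,j)$ has a single edge to $(i+1,j+1)$. If $C_w(n)$ counts closed paths of length $n$ with a marked starting vertex, the core entropy is defined by:
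\[
h(w)=\log\max(1,\rho(w)),\qquad \rho(w)=\limsup_{n\to\infty}C_w(n)^{1/n}.
\]

We regard functions on $V$ as symmetric functions on $\N^2$ vanishing on the diagonal. Thus the constant function $\one$ on $V$ is the discrete metric on $\N$. The adjacency operator acts on $\ell^\infty(V)$ by:
\begin{equation}\label{operator}
(A_wf)(i,j)=\begin{cases}
f(1,i+1)+f(1,j+1)&\text{if $(i,j)$ is separated,}\\
f(i+1,j+1)&\text{otherwise.}
\end{cases}
\end{equation}
Its spectral radius is $\lambda(w)=\lim_n\|A_w^n\one\|_\infty^{1/n}\in[1,2]$.

\begin{lemma}\label{radius}
For every kneading sequence, $h(w)=\log\lambda(w)$.
\end{lemma}

\begin{proof}
If the target of an edge contains an index $j\ge2$, then its source contains $j-1$. So a vertex on a closed path of length $n$ has no index $j>2n$, since it would also contain both $j-n$ and $j-2n$. Hence $C_w(n)\le2n^2\|A_w^n\one\|_\infty$ and $\rho(w)\le\lambda(w)$.

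Conversely, fix $0<t<1/\max(1,\rho(w))$ and give each path of length $n\ge0$ the weight $t^n$. For $S\subseteq V$, let $W(S)$ be the supremum over $x\in V$ of the total weight of the paths from $x$ in which no edge ends in $S$. It suffices to show $W(\emptyset)<\infty$, as this gives $\lambda(w)\le1/t$.

Choose $k\ge2$ with $2t^k<1$ and let $S=\{(1,2),\dots,(1,k)\}$. A path counted in $W(S)$ has a choice of two edges only where both indices are at least $k$. After such a choice the smaller index is $1$, and it grows by at most $1$ per step, so choices are at least $k$ steps apart. Thus $W(S)\le\sum_n2^{\lceil n/k\rceil}t^n<\infty$. Now remove the vertices $y$ of $S$ one at a time. Cutting a path at its first and last arrivals at $y$ gives:
\[
W(S\setminus\{y\})\le W(S)+W(S)^2\Big(1+\sum_{n\ge1}C_w(n)t^n\Big)<\infty.\qedhere
\]
\end{proof}

In particular, differences of $h$ and of $\lambda$ agree up to a factor of $2$, and we work with $\lambda$ from now on.

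\begin{lemma}\label{star}
For a finite word $P$, the number $\lambda((Pa)^\infty)$ is the same for all $a\in\{0,\dots,d-1,\star\}$.
\end{lemma}

\begin{proof}
Let $p$ be the length of $Pa$ and $A=A_{(Pa)^\infty}$. The functions which are $p$-periodic in each variable form an $A$-invariant space. On this space $A$ does not depend on $a$, because the two lines of \eqref{operator} coincide when $p$ divides $i$ or $j$. The space contains the indicator $g$ of the pairs with $i\not\equiv j \pmod p$. Only such pairs can be separated, so $A\one\le\one+g$, and hence $A^ng\le A^n\one\le\one+\sum_{k<n}A^kg$. The spectral radius of $A$ is therefore $\max(1,\limsup_n\|A^ng\|_\infty^{1/n})$, which does not depend on $a$.
\end{proof}

\subsection{The Unicritical Stratum}

The elements of $\Pi(d)$ are the majors $M_\theta$, $\theta\in[0,1)$, with the single leaf $L_\theta=\{x\in\mathbb{R}/\Z\mid dx=\theta\}$. Collapsing the leaf gives the circle the pseudometric:
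\[
d_\theta(x,y)=\min\big(\|x-y\|,\ \operatorname{dist}(x,L_\theta)+\operatorname{dist}(y,L_\theta)\big),
\]
and $md(M_\theta,M_\eta)=\sup_{x,y}|d_\theta(x,y)-d_\eta(x,y)|$. Since $L_\eta$ is a rotation of $L_\theta$ by $\|\theta-\eta\|/d$, this is at most $2\|\theta-\eta\|/d$. Two adjacent points of $L_\theta$ give equality. So we may measure distance by angles.

The kneading sequence $K(\theta)$ has $j$-th letter $k$ if $d^{j-1}\theta$ lies in the arc $(\frac{\theta+k}{d},\frac{\theta+k+1}{d})$, and $\star$ if it lies in $L_\theta$. By definition $h(M_\theta)=h(K(\theta))$. Define $K^\pm(\theta)\in\Sigma$ by:
\[
K^+(\theta)_j\equiv\lfloor(d^j-1)\theta\rfloor,\qquad
K^-(\theta)_j\equiv\lceil(d^j-1)\theta\rceil-1\pmod d.
\]
Then $K(\theta)_j=\star$ if $(d^j-1)\theta\in\Z$, and $K(\theta)_j=K^\pm(\theta)_j$ otherwise.

If $(d^p-1)\theta\in\Z$ then all three sequences are $p$-periodic, since replacing $j$ by $j+p$ changes $(d^j-1)\theta$ by $d^j(d^p-1)\theta\in d\Z$. Applying lemma \ref{star} with the least such $p$, if there is one, we get for every $\theta$:
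\begin{equation}\label{nojump}
\lambda(\theta):=\lambda(K(\theta))=\lambda(K^+(\theta))=\lambda(K^-(\theta)).
\end{equation}
Note that $\lambda(0)=1$, so angles of positive entropy lie in $(0,1)$.

\section{Metrics and Measures}\label{eigen}

In this section we construct the two eigenvectors. Fix $w\in\Sigma$ and write $A=A_w$ and $\lambda=\lambda(w)$.

If $b$ is a pseudometric on $\N$ then so is $Ab$. Indeed, glue $d$ copies of $(\N,b)$ together at the point $1$, and send $i$ to the point $i+1$ in copy number $w_i$. Then $Ab$ is the pullback of the distance in the glued space. The triangle inequality also gives:
\begin{equation}\label{sandwich}
b(i+1,j+1)\le(Ab)(i,j)\le b(1,i+1)+b(1,j+1).
\end{equation}

\begin{definition}
For $s>1$, an $s$-metric for $w$ is a bounded pseudometric $b$ on $\N$ such that $b(1,2)=1$ and $sb=Ab+\epsilon\one$ for some constant $\epsilon\ge0$.
\end{definition}

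Allowing $\epsilon>0$ is what frees us from assuming that $h$ is continuous.

\begin{lemma}\label{metric}
Every $s$-metric is bounded by $B(s)=2(s+1)/(s-1)$. If $s>\lambda$ there is an $s$-metric for $w$, and if $s=\lambda>1$ there is one with $\epsilon=0$.
\end{lemma}

\begin{proof}
Evaluating at $(1,2)$ gives $\epsilon\le s$. By \eqref{sandwich} we then have $sb(1,j)\le1+b(1,j+1)+s$. Thus $\sup_jb(1,j)\le(s+1)/(s-1)$, and the triangle inequality gives the bound.

For $s>\lambda$, define:
\[
b_s=\epsilon_s\sum_{n\ge0}s^{-n-1}A^n\one,
\]
with $\epsilon_s>0$ chosen so that $b_s(1,2)=1$. This is a uniformly convergent sum of pseudometrics with $sb_s=Ab_s+\epsilon_s\one$, so it is an $s$-metric. It satisfies $Ab_s\le(s-\epsilon_s/B(s))\,b_s$ and lies between two positive multiples of $\one$. Hence $\lambda\le s-\epsilon_s/B(s)$. If $\lambda>1$, it follows that $\epsilon_s\to0$ as $s\downarrow\lambda$, and a pointwise subsequential limit of the $b_s$ is a $\lambda$-metric with $\epsilon=0$.
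\end{proof}

Let $\chi_j$ be the indicator of the set of vertices containing the index $j$. We write $\mu(f)$ for the integral of $f$ against a measure $\mu$ on $V$, and $\mu(i,j)$ for the mass of a vertex.

\begin{lemma}\label{measure}
If $\lambda>1$ then $w$ has an eigenmeasure, that is, a probability measure $\mu$ on $V$ with $\mu(Af)=\lambda\mu(f)$ for all bounded $f$. Every eigenmeasure satisfies:
\begin{equation}\label{marginal}
\mu(\chi_j)=2(\lambda-1)\lambda^{-j}\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{operator}, $A\chi_{j+1}=\chi_j$ for all $j\ge1$. Together with $\sum_j\chi_j=2\cdot\one$ this proves \eqref{marginal}. For existence, let $s>\lambda$ and define:
\[
\mu_s(f)=\epsilon_s\sum_{n\ge0}s^{-n-1}(A^nf)(1,2).
\]
This is a measure of total mass $b_s(1,2)=1$, and $s\mu_s(f)=\mu_s(Af)+\epsilon_sf(1,2)$. Taking $f=\chi_3,\chi_4,\dots$ gives $\mu_s(\chi_j)\le\lambda^{2-j}$ for $j\ge2$. So the family $\mu_s$ is tight, and it converges in $\ell^1(V)$ along some sequence $s\downarrow\lambda$. As $\epsilon_s\to0$, the limit is an eigenmeasure.
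\end{proof}

If $\mu$ is an eigenmeasure for $u$ and $b$ is an $s$-metric for $w$, the definitions give the identity on which the paper rests:
\begin{equation}\label{identity}
\big(\lambda(u)-s\big)\mu(b)+\epsilon=\mu(A_ub-A_wb).
\end{equation}

\section{Positivity of the Pairing}\label{pairing}

We now bound the factor $\mu(b)$ in \eqref{identity} from below. The point is that the zeros of $b$ are too sparse to carry a measure satisfying \eqref{marginal}.

\begin{lemma}\label{zeros}
Let $b$ be an $s$-metric for $w\in\Sigma$, and let $Z=\{k\ge1\mid b(1,k+1)=0\}$. Then $\sum_{k\in Z}s^{-k}<1$.
\end{lemma}

\begin{proof}
We may assume $Z$ is nonempty, which forces $\epsilon=0$. Let $p=\min Z$. By \eqref{sandwich}, $b(i+1,j+1)\le sb(i,j)$, so $b(i,i+p)=0$ for all $i$. Hence $b$ is $p$-periodic in each variable and $Z=p\N$. The sum is $1/(s^p-1)$, and we must show $s^p>2$.

Let $m=b(1,j)$ be the least positive value of $b(1,\cdot)$. The equality $b(1+k,j+k)=s^km$ holds for $k=0$ and, by periodicity, fails for $k=p$. Let $k\le p$ be its first failure. Then $(A_wb)(k,j+k-1)=s^km\ne b(1+k,j+k)$, so this vertex is separated and:
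\[
s^km=b(1,1+k)+b(1,j+k).
\]
If either summand were zero, the triangle inequality would make the sum equal to $b(1+k,j+k)$. So both are at least $m$, and in particular $k\ne p$. Thus $s^p>s^k\ge2$.
\end{proof}

\begin{proposition}\label{positive}
For each $\lambda_0\in(1,2]$ there is a $\kappa>0$ with the following property. If $u,w\in\Sigma$, $\mu$ is an eigenmeasure for $u$, and $b$ is an $s$-metric for $w$ with $\lambda_0\le s\le\lambda(u)$, then $\mu(b)\ge\kappa$.
\end{proposition}

\begin{proof}
Put $\nu_k=\mu(1,k+1)/\mu(\chi_1)$ for $k\ge1$. By \eqref{marginal} we have:
\begin{equation}\label{weights}
0\le\nu_k\le s^{-k},\qquad\sum_k\nu_k=1,
\end{equation}
and $\mu(b)\ge2(1-1/\lambda_0)F$, where $F=\sum_k\nu_kb(1,k+1)$.

Consider all tuples $(w,s,\epsilon,b,\nu)$ in which $w\in\Sigma$, $s\in[\lambda_0,2]$, $b$ is an $s$-metric for $w$ with constant $\epsilon$, and $\nu$ satisfies \eqref{weights}. Since $\epsilon\le2$, $b\le B(\lambda_0)$ and $\nu_k\le\lambda_0^{-k}$, these tuples form a compact set in the product topology, and $F$ is continuous on it. By lemma \ref{zeros}, $\nu$ cannot be supported on $Z$, so $F$ never vanishes. Hence $F$ has a positive minimum.
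\end{proof}

\section{Unbordered Words and Entropy Gaps}\label{gaps}

Next we find sequences for which there is no cancellation on the right side of \eqref{identity}. A word is unbordered if none of its nonempty proper prefixes is also a suffix of it.

\begin{definition}
A sequence $u\in\Sigma$ is unbordered from $n$ if $u_1\dots u_j$ is unbordered for every $j\ge n$.
\end{definition}

\begin{lemma}\label{runs}
Let $m,R\ge1$. Suppose that $u_1\ne\tau$, that $u_j=\tau$ for all $j>m$, and that no block $\tau^R$ begins in $u$ at a position $\le m$. Then $u$ is unbordered from $m+R$.
\end{lemma}

\begin{proof}
Let $j\ge m+R$ and suppose $u_{k+1}\dots u_j$ is a prefix of $u$, with $1\le k<j$. Since $u_{k+1}=u_1\ne\tau$ we have $k<m$. Then the block $\tau^R$ which begins at $m+1$ also occurs at $m+1-k$, a contradiction.
\end{proof}

\begin{proposition}\label{gap}
Let $u$ be unbordered from $n$ and let $v=(u_1\dots u_n)^\infty$. If $\lambda(u),\lambda(v)>1$ then:
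\[
\lambda(u)-\lambda(v)\ge\frac{2(\lambda(u)-1)}{B(\lambda(v))}\,\lambda(u)^{-n-1}.
\]
\end{proposition}

\begin{proof}
Let $\mu$ be an eigenmeasure for $u$, let $s=\lambda(v)$, and let $b$ be an $s$-metric for $v$ with $\epsilon=0$.

Consider a vertex $(i,j)$ of positive mass, with $i<j$. If $i\ge2$, an edge into it can only come from $(i-1,j-1)$, which must then be non-separated for $u$ and have positive mass. Repeating this, $u_1\dots u_{i-1}$ is a suffix of $u_1\dots u_{j-1}$. So if $j>n$, the hypothesis forces $i=1$. It also gives $u_j\ne u_1$, so the vertex is separated for $u$, and $A_ub\ge A_vb$ there by \eqref{sandwich}. If $j\le n$ then $A_ub=A_vb$ at $(i,j)$. Thus the integrand $A_ub-A_vb$ is nonnegative on the support of $\mu$.

We keep only the contribution of $(1,n+1)$. No other vertex containing $n+1$ has positive mass, so $\mu(1,n+1)=\mu(\chi_{n+1})$. Since this vertex is separated for $u$, we have $(A_ub)(1,n+1)\ge b(1,2)=1$. For $v$, none of the pairs $(k,n+k)$ is separated, so $s^kb(1,n+1)=b(1+k,n+1+k)$ for all $k$. As $b$ is bounded, $(A_vb)(1,n+1)=sb(1,n+1)=0$. Now \eqref{identity} gives:
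\[
\big(\lambda(u)-s\big)\mu(b)\ge\mu(\chi_{n+1}),
\]
and we conclude using \eqref{marginal} and $0\le\mu(b)\le B(s)$.
\end{proof}

\section{The Symbolic Exponent}\label{symbolic}

This section proves theorem \ref{symbolicthm}. We begin with the H\"older estimate, in a uniform version which will also serve for angles.

\begin{proposition}\label{holder}
Fix $\lambda_0\in(1,2]$ and put $\Lambda=\max(\lambda,\lambda_0)$. There is a constant $C$ such that whenever $u,w\in\Sigma$ share their first $n$ letters:
\[
|\Lambda(u)-\Lambda(w)|\le C\max(\Lambda(u),\Lambda(w))^{-n}.
\]
\end{proposition}

\begin{proof}
We may assume $\Lambda(u)>\Lambda(w)$, so that $\Lambda(u)=\lambda(u)$. Let $\mu$ be an eigenmeasure for $u$, let $s=\Lambda(w)$, and let $b$ be an $s$-metric for $w$. The function $A_ub-A_wb$ is at most $2B(\lambda_0)$, and it vanishes where both indices are at most $n$. By proposition \ref{positive}, \eqref{identity} and \eqref{marginal}:
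\[
\kappa\big(\lambda(u)-s\big)\le2B(\lambda_0)\sum_{j>n}\mu(\chi_j)=4B(\lambda_0)\lambda(u)^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{symbolicthm}]
Put $\beta=\lambda(w)=d^\alpha$ and fix $\lambda_0\in(1,\beta)$. If $u$ shares its first $n$ letters with $w$, then $|\Lambda(u)-\beta|\le C\beta^{-n}$ by proposition \ref{holder}. For large $n$ this forces $\Lambda(u)=\lambda(u)$, so the upper limit is finite.

To see that it is positive, pick a letter $\tau\ne w_1$. If every block $\tau^R$ occurs in $w$, take $R$ large and let $m+1$ be the position where $\tau^R$ first begins. Otherwise fix an $R$ for which $\tau^R$ does not occur, and take a large $m$ with $w_m\ne\tau$. In both cases $u=w_1\dots w_m\tau^\infty$ is unbordered from $n=m+R$ by lemma \ref{runs}, and both $u$ and $v=(u_1\dots u_n)^\infty$ lie within $O(d^{-n})$ of $w$.

By the first paragraph, $\lambda(u)$ and $\lambda(v)$ are $\beta+o(1/n)$, so $\lambda(u)^{-n}\sim\beta^{-n}$. Proposition \ref{gap} then gives $\lambda(u)-\lambda(v)\ge c\beta^{-n}$ with $c>0$ independent of $n$. Thus one of $\lambda(u),\lambda(v)$ differs from $\beta$ by at least $\frac c2d^{-\alpha n}$, for arbitrarily large $n$.
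\end{proof}

\section{Nearby Angles}\label{angles}

To repeat the last argument in $\Pi(d)$, we must realize the sequences $u$ and $v$ by angles within $O(d^{-n})$ of a given one.

\begin{definition}
An angle $\xi\in(0,1)$ is $n$-good if there is a positive integer $m<n$ such that $d^m\xi\in\Z$ and each $\|d^i\xi\|$, $i\ge0$, is either zero or at least $d^{m-n}$.
\end{definition}

\begin{lemma}\label{realize}
Let $\xi$ be $n$-good, and put $u=K(\xi)$ and $\phi=\xi+\xi/(d^n-1)$. Then $\phi<1$ and $0<\phi-\xi<d^{-n}$. Moreover, $u$ is unbordered from $n$ and $K^-(\phi)=(u_1\dots u_n)^\infty$.
\end{lemma}

\begin{proof}
We may take $m$ minimal with $d^m\xi\in\Z$, so that $\|d^i\xi\|\ge d^{m-n}$ for all $0\le i<m$. The bounds on $\phi$ follow from $\xi\le1-d^{-m}<1-d^{-n}$. Since the orbit of $\xi$ falls on $0$, it is not periodic, and $u\in\Sigma$.

The letter $\tau=d-1$ labels the interval $J=(\frac{\xi-1}{d},\frac{\xi}{d})$ around $0$, so $u_j=\tau$ for $j>m$. Also $u_1=\lfloor(d-1)\xi\rfloor\ne\tau$. The interval $dJ$ has length $1$ and contains $J$, so if $x\in J$ and $dx\in J+\Z$ then $dx\in J$. Let $R=n-m$, and suppose a block $\tau^R$ begins at position $i+1$. Then the representative $x\in J$ of $d^i\xi$ has $d^{R-1}x\in J$. Hence $\|d^i\xi\|<d^{-R}$, which forces $i\ge m$. By lemma \ref{runs}, $u$ is unbordered from $n$.

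Since $(d^n-1)\phi=d^n\xi\in\Z$, the sequence $K^-(\phi)$ is $n$-periodic. To see that it begins with $u_1\dots u_n$, we check that for $1\le j\le n$ there is no integer in:
\[
\big[(d^j-1)\xi,\ (d^j-1)\phi\big).
\]
If $j\ge m$, the left endpoint is congruent to $-\xi$ modulo $1$ and the length is at most $\xi$. If $j<m$, the length is less than $d^{j-n}$, while:
\[
\|(d^j-1)\xi\|\ge d^{j-m}\|d^{m-j}(d^j-1)\xi\|=d^{j-m}\|d^{m-j}\xi\|\ge d^{j-n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{approx}
For each $\theta\in(0,1)$ there is a constant $C$ such that, for infinitely many $n$, some $n$-good angle lies within $Cd^{-n}$ of $\theta$.
\end{lemma}

\begin{proof}
Let $\delta_m$ be the least nonzero number among $\|\theta\|,\|d\theta\|,\dots,\|d^m\theta\|$. There is a $C_0$ with $\|d^m\theta\|\le C_0\delta_m$ for infinitely many $m$. This is clear if $\delta_m$ is eventually constant, and otherwise we use the $m$ at which it drops.

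Take such an $m$, large, and let $\xi\in(0,1)$ be a multiple of $d^{-m}$ nearest to $\theta$. If $\|d^i\xi\|\ne0$ then $i<m$ and $\|d^i\xi\|\ge d^{i-m}\ge2|d^i\xi-d^i\theta|$. It follows that $0<\|d^i\theta\|\le2\|d^i\xi\|$, and so $\|d^i\xi\|\ge\delta_m/2$. Let $n$ be the least integer with $d^{m-n}\le\delta_m/2$. Then $n>m$, $\xi$ is $n$-good, and:
\[
|\xi-\theta|=d^{-m}\|d^m\theta\|\le C_0d^{-m}\delta_m\le2C_0d^{1-n}.\qedhere
\]
\end{proof}

\section{The Angular Exponent}\label{main}

We now prove theorem \ref{mainthm}, first bounding the exponent from below and then from above. Fix $\theta\in(0,1)$ with $\beta=\lambda(\theta)>1$ and write $\beta=d^\alpha$.

\begin{proposition}\label{angularlower}
As $n\to\infty$, we have $|\lambda(\eta)-\beta|=O(n\beta^{-n})$ uniformly for $|\eta-\theta|\le d^{-n}$.
\end{proposition}

\begin{proof}
Fix $\lambda_0\in(1,\beta)$ and put $\Lambda=\max(\lambda,\lambda_0)$. Take $n$ large enough that $U_n=[\theta-d^{-n},\theta+d^{-n}]$ lies in $(0,1)$. Let $\ell_n=\inf_{U_n}\Lambda$ and let $\eta\in U_n$.

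For each $j\le n$, at most one point $x$ between $\theta$ and $\eta$ has $(d^j-1)x\in\Z$. These points cut the interval between $\theta$ and $\eta$ into at most $n+1$ pieces $[x,y]$, and for each piece $K^+(x)$ and $K^-(y)$ share their first $n$ letters. By \eqref{nojump} and proposition \ref{holder}:
\begin{equation}\label{pieces}
|\Lambda(\eta)-\beta|\le C(n+1)\ell_n^{-n}.
\end{equation}
Since $\ell_n\ge\lambda_0>1$, this shows $\ell_n=\beta+o(1/n)$. Hence $\ell_n^{-n}\sim\beta^{-n}$, and $\Lambda=\lambda$ on $U_n$ for large $n$. Substituting into \eqref{pieces} proves the claim.
\end{proof}

\begin{proposition}\label{angularupper}
We have:
\[
\limsup_{\eta\to\theta}\frac{|\lambda(\eta)-\beta|}{|\eta-\theta|^\alpha}>0.
\]
\end{proposition}

\begin{proof}
For infinitely many $n$, lemmas \ref{approx} and \ref{realize} give angles $\xi,\phi$ within $O(d^{-n})$ of $\theta$ such that $u=K(\xi)$ is unbordered from $n$ and $K^-(\phi)=(u_1\dots u_n)^\infty$. By proposition \ref{angularlower}, both $\lambda(\xi)$ and $\lambda(\phi)$ are $\beta+o(1/n)$, so $\lambda(\xi)^{-n}\sim\beta^{-n}$. For large such $n$, proposition \ref{gap} and \eqref{nojump} give:
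\[
\lambda(\xi)-\lambda(\phi)\ge c\beta^{-n}=cd^{-\alpha n},
\]
with $c>0$ independent of $n$. So some $\eta\in\{\xi,\phi\}$ has $|\lambda(\eta)-\beta|\ge\frac c2d^{-\alpha n}$, while $0<|\eta-\theta|=O(d^{-n})$.
\end{proof}

Recall that $h=\log\lambda$ and $md(M_\theta,M_\eta)=\frac2d\|\theta-\eta\|$. Proposition \ref{angularlower}, with $n$ chosen so that $d^{-n-1}<|\eta-\theta|\le d^{-n}$, is the first estimate of theorem \ref{mainthm} and shows that the exponent is at least $\alpha$. Proposition \ref{angularupper} is the second estimate and shows that it is at most $\alpha$. This proves theorem \ref{mainthm}.

\end{document}
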